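\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Mmin}{M_{\rm bh}^{\rm min}}
\newcommand{\Sbh}{\Sigma_{\rm bh}}

\title{\bf A Dispersive Limit on Black Hole Production\\ at Neutrino Telescopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In theories with large extra dimensions, cosmic neutrinos could create black holes that are too heavy for the Large Hadron Collider (LHC). We show that this possibility is constrained by existing LHC data far above the collider's kinematic limit. The contained and through-going event rates at a neutrino telescope are bounded by a single moment of the parton cross section, which does not involve the parton distributions. A dispersion relation ties this moment to the amplitude for diphoton production through virtual gravitons. Unitarity then prevents unknown short-distance physics from cancelling the calculable long-distance part of that amplitude. For six flat extra dimensions, and at leading semiclassical order, the CMS diphoton limit implies $M_D>9.5\ {\rm TeV}\times(M_D/\Mmin)^{1/7}$, where $M_D$ is the fundamental Planck scale and $\Mmin\geq 5M_D$ is the smallest semiclassical mass. For $\Mmin=5M_D$ this gives $M_D>7.6$~TeV and $\Mmin>38$~TeV. It improves on the monojet limit of $5.9$~TeV and exceeds the $6$~TeV reach projected for the next generation of optical neutrino telescopes. A flux below $E_\nu^2F_\nu=10^{-8}$~GeV\,cm$^{-2}$\,s$^{-1}$\,sr$^{-1}$ then produces fewer than $7\cdot10^{-4}$ contained black hole events per km$^3$ and year.
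\end{abstract}

\newpage

{\em 1.}
If gravity propagates in $\delta$ large extra dimensions and becomes strong at a scale $M_D$ in the TeV range~\cite{ADD}, close collisions at center-of-mass (cm) energies well above $M_D$ should end in black holes~\cite{GT,DL}. Ultrahigh energy cosmic neutrinos provide such collisions~\cite{FS}. Kowalski, Ringwald and Tu (KRT)~\cite{KRT} computed the resulting contained and through-going event rates at neutrino telescopes, as functions of $M_D$ and of the smallest mass $\Mmin$ for which a black hole is semiclassical. For $\delta=6$ they projected a sensitivity to $M_D\approx1.3$~TeV at $\Mmin=10$~TeV. They also pointed out that a large flux would take the telescopes beyond the reach of the LHC. Related studies followed~\cite{AM,AGP}, and Mack, Song and Vincent~\cite{MSV} found that the next generation of telescopes could probe Planck scales up to $6$~TeV.

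IceCube has since limited the all-flavor flux at $10^9$~GeV to $E_\nu^2F_\nu\simeq10^{-8}$~GeV\,cm$^{-2}$\,s$^{-1}$\,sr$^{-1}$~\cite{IC}, and the KM3NeT event~\cite{KM3} has been used to constrain the neutrino-nucleon cross section~\cite{BH}. The strongest limits on black hole production, however, come from the LHC. The direct search excludes masses below $8.4$--$11.4$~TeV, depending on the model~\cite{CMSbh}, and cannot go beyond the collision energy. The monojet search gives $M_D>5.9$~TeV for $\delta=6$~\cite{ATLAS}. Virtual graviton exchange is sensitive to higher scales~\cite{CMSgg}, but its amplitude is ultraviolet divergent. Its size and sign are therefore treated as free parameters, or are estimated with a cutoff~\cite{GRW,GS,FGGLS}, and the resulting limits do not by themselves constrain $M_D$ or $\Mmin$.

In this Letter, we derive a lower bound on that amplitude in terms of $M_D$ and $\Mmin$. After stating the model, we reduce the KRT rates to one moment of the parton cross section. We then derive the bound, confront it with diphoton data, and obtain an excluded region together with ceilings on both event rates.

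The tools we use are known. Goldberg and Weiler~\cite{GW} constrained large ultrahigh energy neutrino cross sections by a dispersion relation for the low-energy elastic amplitude. Positivity of dimension-eight interactions goes back to Ref.~\cite{Adams} and was applied to $e^+e^-\to\gamma\gamma$ in Ref.~\cite{GWZ}. Gravitational sum rules at fixed impact parameter, and their relation to eikonal scattering, were developed in Refs.~\cite{CMRS,HZ,CL}. To our knowledge, the rate sum rule, the bound at finite diphoton mass and the resulting limits are new.

\bigskip
{\em 2.}
Our working hypothesis has three parts. We consider $\delta>2$ flat extra dimensions and a thin, rigid brane, and we neglect effects suppressed by the four-dimensional Planck mass. The scale $M_D$ is defined as in Refs.~\cite{KRT,GRW}.

(a) As in KRT, two particles of any species with squared cm energy $\hat s>s_0\equiv(\Mmin)^2$ form a black hole if their impact parameter $b$ is below the Schwarzschild radius~\cite{MP},
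\begin{equation}
r_S=\frac{k_\delta}{M_D}\left(\frac{\sqrt{\hat s}}{M_D}\right)^{\frac{1}{1+\delta}},\qquad
k_\delta^{1+\delta}=\frac{2^\delta\pi^{\frac{\delta-3}{2}}\,\Gamma\!\left(\frac{3+\delta}{2}\right)}{2+\delta}\,.
\label{rs}
\end{equation}
The cross section is $\hat\sigma^{\rm bh}=\pi r_S^2\,\theta(\hat s-s_0)$. We write $\xi=\Mmin/M_D$ and $r_0=r_S(s_0)$.

(b) Equation~(\ref{rs}) presupposes that Einstein gravity is valid at the horizon of the lightest semiclassical black hole. Accordingly, we take scattering at all $b>r_0$ to be governed by Einstein gravity. Outside the absorbing disc, the elastic $S$-matrix is then the eikonal one~\cite{EMR,GRW2},
\begin{equation}
S={\rm e}^{i\chi},\qquad \chi=\frac{\gamma\,\hat s}{b^\delta},\qquad
\gamma=\frac{(4\pi)^{\frac\delta2-1}\,\Gamma(\delta/2)}{2M_D^{2+\delta}}\,.
\label{eik}
\end{equation}
In particular, no new exchanged state other than the Kaluza-Klein (KK) gravitons lies in the mass range of the diphoton search used below.

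(c) The amplitudes are unitary, crossing symmetric and analytic, and at fixed momentum transfer they grow more slowly than $\hat s^2$. The forward amplitude that follows from Eq.~(\ref{eik}) grows as $\hat s^{1+2/\delta}$ and meets this requirement (see also Ref.~\cite{HZ}).

Apart from (c), our limit uses no information on the region $b<r_0$, where quantum gravity may be strong. The semiclassical expansion parameter is $1/\chi_0$, with $\chi_0=\gamma s_0/r_0^\delta$. For $\delta=6$, the case studied by KRT,
\begin{equation}
k_6=2.442,\qquad r_0=\frac{k_6\,\xi^{1/7}}{M_D},\qquad
\gamma=\frac{16\pi^2}{M_D^8},\qquad \chi_0=0.744\,\xi^{8/7}\,.
\label{six}
\end{equation}
The customary criterion for a semiclassical black hole, $\xi\geq5$~\cite{GT}, corresponds to $\chi_0\geq4.7$. We work to leading order in $1/\chi_0$ and in the Standard Model couplings.

\bigskip
{\em 3.}
We turn first to the event rates. With $s=2m_NE_\nu$, the neutrino-nucleon cross section is
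\begin{equation}
\sigma_{\nu N}^{\rm bh}(E_\nu)=\sum_i\int_0^1{\rm d}x\,f_i(x,\mu)\,\hat\sigma^{\rm bh}(xs)\,,
\label{conv}
\end{equation}
where the factorization scale $\mu$ may be any function of $\hat s=xs$. We integrate with the weight ${\rm d}E_\nu/E_\nu^2=2m_N\,{\rm d}s/s^2$. At fixed $x$ one has ${\rm d}s/s^2=x\,{\rm d}\hat s/\hat s^2$, so that
\begin{equation}
\int_0^\infty\frac{{\rm d}E_\nu}{E_\nu^2}\,\sigma_{\nu N}^{\rm bh}
=2m_N\int\frac{{\rm d}\hat s}{\hat s^2}\,\hat\sigma^{\rm bh}(\hat s)
\sum_i\int_0^1{\rm d}x\,x f_i\big(x,\mu(\hat s)\big)\,.
\end{equation}
The last factor is the total momentum fraction carried by the partons, which equals one at every scale. Therefore
\begin{equation}
\int_0^\infty\frac{{\rm d}E_\nu}{E_\nu^2}\,\sigma_{\nu N}^{\rm bh}=2m_N\Sbh,\qquad
\Sbh\equiv\int\frac{{\rm d}\hat s}{\hat s^2}\,\hat\sigma^{\rm bh}
=\frac{1+\delta}{\delta}\,\frac{\pi r_0^2}{s_0}\,.
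\label{sumrule}
\end{equation}
This sum rule is exact within the model. KRT assign uncertainties of about $20\%$ to the parton distributions and a factor of two to the choice of $\mu$. Both drop out of Eq.~(\ref{sumrule}).

Let the all-flavor flux obey $E_\nu^2F_\nu\leq\phi$ at all energies above the threshold $s_0/2m_N$. The contained rate per solid angle, in a volume $V$ of density $\rho$, is $(\rho V/m_N)\int{\rm d}E_\nu\,F_\nu\,\sigma^{\rm bh}_{\nu N}$, with an attenuation factor not exceeding one under the integral~\cite{KRT}. Summing over the whole sky gives
\begin{equation}
\frac{{\rm d}N^{\rm bh}_{\rm casc}}{{\rm d}t}\leq 8\pi\,\rho V\,\phi\,\Sbh\,.
\label{cont}
\end{equation}
For an $E_\nu^{-2}$ flux, the only loss in this inequality is the neglected attenuation.

The through-going rate involves, in addition, an integral over the column depth between vertex and detector of the probability that at least one muon arrives with energy above $E_{\rm th}$. This probability is at most one, and no muon carries more energy than the neutrino. With the energy-range relation used by KRT, the probability thus vanishes beyond $X_{\rm max}=\beta^{-1}\ln(E_{\rm max}/E_{\rm th})$. Here $\beta=4\cdot10^{-6}$~cm$^2$/g and $E_{\rm max}$ is the end point of the flux. The rate per area is therefore bounded by
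\begin{equation}
\frac{{\rm d}^2N^{\rm bh}_\mu}{{\rm d}A\,{\rm d}t}\leq 8\pi\,X_{\rm max}\,\phi\,\Sbh\,,
\label{thru}
\end{equation}
whatever the multiplicity, flavor composition and spectrum of the decay products.

Finally, $\hat\sigma^{\rm bh}(\hat s)/\hat s$ is largest at threshold. For fixed $\mu$, Eq.~(\ref{conv}) and the momentum sum rule then give a bound at each energy,
\begin{equation}
\sigma_{\nu N}^{\rm bh}(E_\nu)\leq 2m_NE_\nu\,\frac{\pi r_0^2}{s_0}
=\frac{\delta}{1+\delta}\,2m_NE_\nu\,\Sbh\,.
\label{point}
\end{equation}

\bigskip
{\em 4.}
Because gravity does not distinguish between species, the moment $\Sbh$ also enters the elastic scattering of a photon on a parton $i$. In this section $s,t,u$ are the invariants of $\gamma i\to\gamma i$. For a parton with helicity of magnitude $h=1/2$ or $1$, the helicity-preserving amplitudes have angular momentum $\lambda=1\mp h$ along the beam. The two are related by crossing and can be written as
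\begin{equation}
A_-=s^2\left(\frac{-u}{s}\right)^{1-h}C(s,u),\qquad
A_+=s^2\left(\frac{-u}{s}\right)^{1+h}C(u,s)\,,
\end{equation}
where $C$ has no kinematic singularities. It consists of the Compton term and a gravitational term,
\begin{equation}
C=C_{\rm SM}+C_{\rm gr},\qquad C_{\rm SM}=\frac{8\pi\alpha Q_i^2}{su}\,.
\label{csm}
\end{equation}
The same function describes $q\bar q\to\gamma\gamma$ and $gg\to\gamma\gamma$. For diphoton mass $m$ and photon transverse momentum $p_T$, one has $t=m^2$, $s,u<0$ and $su=m^2p_T^2$. The usual contact parametrization~\cite{GRW} is the constant $C_{\rm gr}=4\pi/\Lambda_T^4$.

By hypothesis (c), $C_{\rm gr}$ obeys an unsubtracted dispersion relation at fixed $t$,
\begin{equation}
C_{\rm gr}(s,u)=\frac1\pi\int_0^\infty{\rm d}s'\left[\frac{D_-(s',t)}{s'-s}+\frac{D_+(s',t)}{s'-u}\right].
\label{disp}
\end{equation}
We expand the amplitudes in the Wigner functions $d^J_{\lambda\lambda}(\theta)=\cos^{2\lambda}(\theta/2)\,P^{(0,2\lambda)}_{J-\lambda}(\cos\theta)$. Since $\cos^2(\theta/2)=-u/s$, the absorptive parts are
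\begin{equation}
D_\mp(s',t)=\frac{8\pi}{s'^2}\sum_{J\geq\lambda}(2J+1)\,\big(1-{\rm Re}\,S^\mp_J(s')\big)\,
P^{(0,2\lambda)}_{J-\lambda}\!\left(1+\frac{2t}{s'}\right).
\label{pw}
\end{equation}
Unitarity requires $0\leq1-{\rm Re}\,S_J^\mp\leq2$. At $t=0$ one has $D_\mp=\hat\sigma^{\rm tot}_\mp/s'$, and hence
\begin{equation}
C_{\rm gr}(0,0)=\frac1\pi\int\frac{{\rm d}s'}{s'^2}\left(\hat\sigma^{\rm tot}_-+\hat\sigma^{\rm tot}_+\right)\geq\frac2\pi\,\Sbh\,.
\label{forward}
\end{equation}
The quantity that controls the telescope rates is thus bounded by a low-energy amplitude, however high the threshold may be.

The LHC probes $m\,r_0={\cal O}(1)$, so we need a bound at positive $t$ as well. We assign to each partial wave the impact parameter $b=(2J+1)/\sqrt{s'}$ and write $C_{\rm gr}=C_{\rm in}+C_{\rm out}$, according to whether $b<r_0$ or $b>r_0$.

Consider first the inner part. With $n=J-\lambda$,
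\begin{equation}
P_n^{(0,2\lambda)}(1+2z)=\sum_{k=0}^n\frac{z^k}{(k!)^2}\prod_{j=0}^{k-1}(n-j)(n+2\lambda+1+j)\,.
\end{equation}
Each factor in the product is positive and at most $(J+1/2)^2$. For $t\geq0$ it follows that
\begin{equation}
1\leq P^{(0,2\lambda)}_{J-\lambda}(1+2t/s')\leq I_0(b\sqrt t\,)\,,
\label{jacobi}
\end{equation}
and for complex $t$ the modulus is bounded by $I_0(b\sqrt{|t|}\,)$. The inner part of $D_\mp$ is therefore bounded by a constant times $I_0(r_0\sqrt{|t|}\,)\,r_0^2/s'$. Its dispersion integral converges for all $t$ and can be continued to the diphoton region as it stands. There the denominators in Eq.~(\ref{disp}) are positive, and so is every term of Eq.~(\ref{pw}). Consequently,
\begin{equation}
C_{\rm in}\ \mbox{is real and}\ C_{\rm in}\geq0\qquad(t>0,\ \ s,u<0)\,.
\label{inner}
\end{equation}
This holds for any short-distance dynamics that respects (c). The black disc of hypothesis (a) alone contributes at least about $4r_0^2/s_0$ to $C_{\rm in}$, but we shall not use this.

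The outer part can be calculated. It is dominated by energies at which $\chi\sim1$, that is, by $s'\gtrsim s_0/\chi_0$. For $\delta=6$ this means $r_0^2s'\gtrsim11\chi_0$. Both $1/(2J+1)^2$ and $|t|/s'$ are then of order $1/\chi_0$. At leading order we may replace the sum over $J$ by an integral, the Jacobi polynomial by $J_0(b\sqrt{-t}\,)$, and both denominators by $s'$. For $t<0$ this yields
\begin{equation}
C_{\rm out}(t)=\int_{b>r_0}{\rm d}^2b\;w(b)\,J_0(b\sqrt{-t}\,),\qquad
w(b)=\frac4\pi\int_0^\infty\frac{{\rm d}s'}{s'^2}\,\big(1-{\rm Re}\,S(s',b)\big)\,.
\label{outer}
\end{equation}
At fixed $b$, the phase in Eq.~(\ref{eik}) rises linearly with $s'$ until absorption sets in at $\chi_b=\chi_0\,(b/r_0)^{2+\delta}$. Using $\int_0^\infty{\rm d}\chi\,(1-\cos\chi)/\chi^2=\pi/2$, we find
\begin{equation}
w(b)=\frac{4\gamma}{\pi b^\delta}\left[\frac\pi2-\int_{\chi_b}^\infty{\rm d}\chi\,\frac{\cos\chi}{\chi^2}\right]\simeq\frac{2\gamma}{b^\delta}\,.
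\label{weight}
\end{equation}
An integration by parts shows that the omitted integral is at most $2/\chi_0^2$ in modulus. Nonlinear gravitational corrections to the phase are of relative size $(r_S/b)^{2+2\delta}=\chi/\chi_b$, and thus also lie beyond leading order. In the forward limit,
\begin{equation}
c_*\equiv C_{\rm out}(0)=\frac{4\pi\gamma\,r_0^{2-\delta}}{\delta-2}=\frac{4\pi\chi_0}{\delta-2}\,\frac{r_0^2}{s_0}\,.
\label{cstar}
\end{equation}

To continue Eq.~(\ref{outer}) to positive $t$, we set $y=t\,r_0^2/4$ and use
\begin{equation}
\int_1^\infty{\rm d}v\,v^{1-\delta}J_0(2v\sqrt{-y}\,)
=\frac{\Gamma(1-\frac\delta2)}{2\,\Gamma(\frac\delta2)}\,(-y)^{\frac\delta2-1}
+\sum_{k=0}^\infty\frac{y^k}{(k!)^2\,(\delta-2-2k)}\,.
\end{equation}
This identity is obtained by subtracting the termwise integral over $0<v<1$ from the Mellin transform of $J_0$ and continuing in $\delta$. As $\delta\to6$, the pole of the first term cancels that of the term $k=2$. The result is $C_{\rm out}=c_*H(y)$, with
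\begin{equation}
c_*=\frac{16\pi^3}{M_D^8\,r_0^4},\qquad
H(y)=1+2y+\frac{y^2}{2}\big[3-2\gamma_E-\ln(-y)\big]-2\sum_{k=3}^\infty\frac{y^k}{(k-2)\,(k!)^2}\,,
\label{H}
\end{equation}
where $\gamma_E$ is Euler's constant. Just above the positive axis, ${\rm Im}\,H=\pi y^2/2$, so that ${\rm Im}\,C_{\rm gr}=\pi^4t^2/(2M_D^8)$. This is independent of $r_0$. It equals the imaginary part of the KK sum $M_D^{-8}\int{\rm d}^6\kappa/(\kappa^2-t-i0)$, which checks the normalization of the whole calculation.

For $y>0$, the real part satisfies
\begin{equation}
\frac{{\rm Re}\,H-1}{y}=2+\frac y2\,(3-2\gamma_E-\ln y)-2\sum_{k=3}^\infty\frac{y^{k-1}}{(k-2)\,(k!)^2}\,.
\end{equation}
The right-hand side is concave, since $-y\ln y$ is concave and the series is convex. It tends to $2$ as $y\to0$, and at $y=5$ it equals $2.590-1.638=0.952$. It is therefore positive in between. Together with Eq.~(\ref{inner}), this gives
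\begin{equation}
{\rm Re}\,C_{\rm gr}\geq c_*\quad(0\leq y\leq5),\qquad\quad
{\rm Im}\,C_{\rm gr}>39\,c_*\quad(y>5)\,.
\label{main}
\end{equation}

A correction to $w(b)$ that falls as a higher power of $b$ continues to a series of the same type, and remains a correction for $y$ of order one. A term falling as ${\rm e}^{-Mb}$ would instead produce a singularity at $t=M^2$. This is why hypothesis (b) excludes further exchanged states in the measured mass range.

The scaling of $c_*$ is that of the familiar estimate with a KK cutoff of order $1/r_0$~\cite{GS}. In that estimate, a counterterm of unknown sign could cancel the result. Equation~(\ref{inner}) removes this freedom.

\bigskip
{\em 5.}
We now compare with data. The CMS collaboration has searched for a nonresonant excess in $138$~fb$^{-1}$ of diphoton data at $13$~TeV~\cite{CMSgg}, requiring one photon with $|\eta|<1.44$ and the other with $|\eta|<2.5$. It finds no excess. For a constant, constructively interfering $C_{\rm gr}=4\pi/\Lambda_T^4$, it obtains $\Lambda_T>9.3$~TeV at $95\%$ confidence level. Constant values above
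\begin{equation}
c_{\rm exp}=\frac{4\pi}{(9.3\ {\rm TeV})^4}=1.68\cdot10^{-3}\ {\rm TeV}^{-4}
\end{equation}
are thus excluded. We regard a spectrum as excluded if it lies above an excluded one at every point of the accepted phase space.

Suppose that $\delta=6$ and $c_*\geq c_{\rm exp}$, which is equivalent to $M_D^2r_0\leq\sqrt{2\pi}\cdot9.3$~TeV. We need only treat $M_D>5.9$~TeV, the range left open by the monojet search, and then $r_0<0.67$~TeV$^{-1}$. Each helicity-preserving contribution to the diphoton cross section is a positive kinematic factor times $|C_{\rm SM}+C_{\rm gr}|^2$. The other helicity amplitudes vanish in the Standard Model at this order and can only add to the rate. Moreover, $C_{\rm SM}\geq0$ by Eq.~(\ref{csm}). For $y\leq5$, Eq.~(\ref{main}) immediately gives
\begin{equation}
|C_{\rm SM}+C_{\rm gr}|^2\geq(C_{\rm SM}+c_{\rm exp})^2\,.
\label{dominate}
\end{equation}
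For $y>5$ one has $m>6.6$~TeV, and the rapidity cuts enforce $p_T>m/(2\cosh1.97)>0.9$~TeV. Since $8\pi\alpha Q_i^2<0.1$, it follows that $C_{\rm SM}<2c_{\rm exp}$. The imaginary part in Eq.~(\ref{main}) then ensures Eq.~(\ref{dominate}) by itself. In this far tail, where $m\gtrsim M_D$, we extrapolate the leading-order amplitude, as the experimental signal model also does.

The predicted spectrum thus lies above the excluded one everywhere. We conclude that $c_*<c_{\rm exp}$, which by Eqs.~(\ref{six}) and~(\ref{H}) reads
\begin{equation}
M_D>\frac{\sqrt{2\pi}}{k_6}\,\frac{9.3\ {\rm TeV}}{\xi^{1/7}}
=9.5\ {\rm TeV}\left(\frac{M_D}{\Mmin}\right)^{1/7}.
\label{limit}
\end{equation}
We use this formula only for $\xi\geq5$. If the working hypothesis holds for some value of $\Mmin$, it also holds for every larger one. The limit at $\xi=5$, $M_D>7.6$~TeV, therefore applies to all smaller $\xi$ as well.

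\begin{table}
\begin{center}
\begin{tabular}{|c|c||c|c||c|c|}
\hline
 & & \multicolumn{2}{c||}{lower limits [TeV]} & \multicolumn{2}{c|}{upper limits on rates}\\
\hline
$\xi$ & $\chi_0$ & $M_D$ & $\Mmin$ & contained & through-going\\
 & & & & [(yr km$^3)^{-1}$] & [(yr km$^2)^{-1}$]\\
\hline
5 & 4.7 & 7.6 & 38 & $6.7\cdot10^{-4}$ & $2.1\cdot10^{-2}$\\
10 & 10 & 6.9 & 69 & $3.0\cdot10^{-4}$ & $9.5\cdot10^{-3}$\\
20 & 23 & 6.2 & 124 & $1.4\cdot10^{-4}$ & $4.3\cdot10^{-3}$\\
29 & 35 & 5.9 & 171 & $9.0\cdot10^{-5}$ & $2.8\cdot10^{-3}$\\
\hline
\end{tabular}
\caption{Limits for $\delta=6$ from Eqs.~(\ref{limit}), (\ref{cont}) and~(\ref{thru}). The rates scale linearly with $\phi$ and are given for $\phi=10^{-8}$~GeV\,cm$^{-2}$\,s$^{-1}$\,sr$^{-1}$. We have used $\rho=0.92$~g/cm$^3$, $E_{\rm th}=10^7$~GeV and $E_{\rm max}=10^{12}$~GeV, for which $X_{\rm max}$ corresponds to $31$~km of ice.}
\label{tab}
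\end{center}
\end{table}

Table~\ref{tab} lists the limits. They are stronger than the monojet limit for all $\xi<29$, that is, for thresholds up to about $170$~TeV. At $\xi=5$, the limit on $\Mmin$ is $38$~TeV, compared with $30$~TeV inferred from monojets and at most $11.4$~TeV from the direct search. For the KRT benchmark $\Mmin=10$~TeV, the projected sensitivity of $M_D\approx1.3$~TeV is replaced by a limit of $7.6$~TeV.

The corrections of order $1/\chi_0$ have not been computed, but the limit depends only on the fourth root of $c_*$. If they halved $c_*$ at $\xi=5$, we would still have $M_D>6.4$~TeV. We have also discarded two effects that strengthen the limit. One is the black disc contribution to $C_{\rm in}$, which adds about $27\%$ to $c_*$ at $\xi=5$. The other is the growth of the amplitude with $m$: for example, ${\rm Re}\,H\approx2.3$ at $y=0.5$, which corresponds to $m\approx3.5$~TeV at the limit for $\xi=5$.

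It remains to translate the limit into event rates. Equations~(\ref{sumrule}) and~(\ref{cstar}) give
\begin{equation}
\Sbh=\frac{7}{6}\,\frac{c_*}{\chi_0}<4.2\cdot10^{-4}\ {\rm TeV}^{-4}\left(\frac5\xi\right)^{8/7}\qquad(\xi\geq5)\,.
\label{sigmalimit}
\end{equation}
Inserting this into Eqs.~(\ref{cont}) and~(\ref{thru}) yields the last two columns of Table~\ref{tab}. If the geometric cross section is extrapolated to $1\leq\xi<5$, the entries of the first row increase by a factor $(5/\xi)^{12/7}<16$. For $\xi\geq5$, Eq.~(\ref{point}) becomes
\begin{equation}
\sigma^{\rm bh}_{\nu N}<2.7\cdot10^{-34}\ {\rm cm}^2\left(\frac{E_\nu}{10^9\ {\rm GeV}}\right).
\end{equation}
At $10^9$~GeV this is below $3\%$ of the charged current cross section, $\sigma^{\rm cc}_{\nu N}\approx1.1\cdot10^{-32}$~cm$^2$~\cite{CSMS}. No assumption on the flux enters this bound.

The rate ceilings require $\phi$ to bound the flux at all relevant energies, and the IceCube limit weakens above $10^9$~GeV. Yet even a value of $\phi$ a hundred times that of Table~\ref{tab} allows only $0.07$ contained events per km$^3$ and year. A large flux also raises the background. The charged current cross section exceeds about $1.9\cdot10^{-33}$~cm$^2$ above $10^7$~GeV~\cite{CSMS}. An $E_\nu^{-2}$ flux at the level of Table~\ref{tab} therefore produces at least $0.2$ down-going contained events per km$^3$ and year above this energy. Black holes make up less than $0.4\%$ of such a sample, whatever the normalization of the flux.

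A weaker ceiling is available without hypothesis (b), provided one accepts the contact approximation $C_{\rm gr}\approx C_{\rm gr}(0,0)$ at LHC energies. Equation~(\ref{forward}) then gives $\Sbh<\pi c_{\rm exp}/2=2.6\cdot10^{-3}$~TeV$^{-4}$. This applies to any heavy process whose cross section is the same for all species, including black hole production with other geometries or form factors. The corresponding ceilings are $6.3$ times those in the first row of Table~\ref{tab}.

\bigskip
{\em 6.}
We have shown that the black hole event rates at a neutrino telescope are bounded by one moment of the parton cross section, and that analyticity and unitarity connect this moment to diphoton production at the LHC. For six flat extra dimensions, the published diphoton data imply $M_D>7.6$~TeV if gravity is semiclassical from $5M_D$ upwards. They improve on the monojet limit as long as the semiclassical regime begins below $29M_D$.

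The limit rests on hypotheses (a)--(c) and holds at leading semiclassical order. Of these, (b) and (c) go beyond the cross section ansatz of KRT. Equation~(\ref{limit}) does not cover warped compactifications or soft branes, and we have carried out the comparison at finite diphoton mass only for $\delta=6$. We have used the published contact limit and have not refitted the spectrum. A fit with the mass dependence of Eq.~(\ref{H}) should give a stronger result.

Within this framework, the discovery region that KRT identified for a cubic-kilometer telescope is closed. With a flux at the level of Table~\ref{tab}, a single contained semiclassical black hole requires an exposure above about $1500$~km$^3$\,yr. A search for such events therefore needs the much larger volumes of radio arrays, together with a signature that separates them from a far more numerous Standard Model sample.

\begin{thebibliography}{99}
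\bibitem{ADD} N.~Arkani-Hamed, S.~Dimopoulos and G.~Dvali, Phys.\ Lett.\ B 429 (1998) 263.
\bibitem{GT} S.~B.~Giddings and S.~Thomas, Phys.\ Rev.\ D 65 (2002) 056010.
\bibitem{DL} S.~Dimopoulos and G.~Landsberg, Phys.\ Rev.\ Lett.\ 87 (2001) 161602.
\bibitem{FS} J.~L.~Feng and A.~D.~Shapere, Phys.\ Rev.\ Lett.\ 88 (2002) 021303.
\bibitem{KRT} M.~Kowalski, A.~Ringwald and H.~Tu, Phys.\ Lett.\ B 529 (2002) 1, hep-ph/0201139.
\bibitem{AM} J.~Alvarez-Mu\~niz, J.~L.~Feng, F.~Halzen, T.~Han and D.~Hooper, hep-ph/0202081.
\bibitem{AGP} L.~A.~Anchordoqui, M.~M.~Glenz and L.~Parker, hep-ph/0610359.
\bibitem{MSV} K.~J.~Mack, N.~Song and A.~C.~Vincent, arXiv:1912.06656.
\bibitem{IC} IceCube Collaboration, arXiv:2502.01963.
\bibitem{KM3} KM3NeT Collaboration, Nature 638 (2025) 376; arXiv:2502.08173.
\bibitem{BH} T.~Bert\'olez-Mart\'inez and D.~Hooper, arXiv:2603.28941.
\bibitem{CMSbh} CMS Collaboration, arXiv:2604.10732.
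\bibitem{ATLAS} ATLAS Collaboration, Phys.\ Rev.\ D 103 (2021) 112006, arXiv:2102.10874.
\bibitem{CMSgg} CMS Collaboration, JHEP 08 (2024) 215, arXiv:2405.09320, Table~1.
\bibitem{GRW} G.~F.~Giudice, R.~Rattazzi and J.~D.~Wells, Nucl.\ Phys.\ B 544 (1999) 3.
\bibitem{GS} G.~F.~Giudice and A.~Strumia, hep-ph/0301232.
\bibitem{FGGLS} R.~Franceschini, P.~P.~Giardino, G.~F.~Giudice, P.~Lodone and A.~Strumia, arXiv:1101.4919.
\bibitem{GW} H.~Goldberg and T.~J.~Weiler, Phys.\ Rev.\ D 59 (1999) 113005; T.~J.~Weiler, astro-ph/0304180.
\bibitem{Adams} A.~Adams, N.~Arkani-Hamed, S.~Dubovsky, A.~Nicolis and R.~Rattazzi, JHEP 10 (2006) 014.
\bibitem{GWZ} J.~Gu, L.-T.~Wang and C.~Zhang, arXiv:2011.03055.
\bibitem{CMRS} S.~Caron-Huot, D.~Maz\'a\v{c}, L.~Rastelli and D.~Simmons-Duffin, arXiv:2102.08951.
\bibitem{HZ} K.~H\"aring and A.~Zhiboedov, arXiv:2202.08280.
\bibitem{CL} S.~Caron-Huot and Y.-Z.~Li, arXiv:2408.06440.
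\bibitem{MP} R.~C.~Myers and M.~J.~Perry, Annals Phys.\ 172 (1986) 304.
\bibitem{EMR} R.~Emparan, M.~Masip and R.~Rattazzi, Phys.\ Rev.\ D 65 (2002) 064023.
\bibitem{GRW2} G.~F.~Giudice, R.~Rattazzi and J.~D.~Wells, Nucl.\ Phys.\ B 630 (2002) 293.
\bibitem{CSMS} A.~Cooper-Sarkar, P.~Mertsch and S.~Sarkar, JHEP 08 (2011) 042.
\end{thebibliography}

\end{document}
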